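\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cra}{\operatorname{cr}_{\mathrm a}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\ca}[1]{\mathcal{#1}}

\title{A Short Proof that Anchored Crossing Number\\
is Hard with Three Anchors per Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of drawing two disjoint planar graphs in a disk with the
fewest crossings, when some of their vertices, the anchors, are fixed on the
boundary. Cabello and Mohar (2013) proved this problem NP-hard, and
Hlin\v{e}n\'y (2023) showed that three anchors in each graph suffice. His proof
modifies the instances of Cabello and Mohar and mounts them in a frame that
emulates their many anchors. We prove the same theorem, including its guarantee
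on all optimal drawings, by a single direct reduction from satisfiability. Each
of our two graphs is a weighted grid with contracted sides, and their anchored
crossing number is an explicit number minus the maximum number of simultaneously
satisfiable clauses. No earlier result on crossing numbers is used.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{crossing number} of a graph is the least number of edge crossings with
which the graph can be drawn in the plane. Computing it is NP-hard~\cite{GJ}, and
it remains so for \emph{almost planar graphs}, those that become planar after
the deletion of one edge~\cite{CM}. The latter result rests on a problem about
two planar graphs sharing a disk, and that problem is the subject of this paper.

\paragraph{The anchored problem and its hardness.}
In an \emph{anchored drawing}, a graph is confined to a disk, and some of its
vertices, the \emph{anchors}, lie on the boundary in a given cyclic order. The
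least number of crossings in such a drawing of $H$ is the \emph{anchored crossing
number} $\cra(H)$, and $H$ is \emph{anchored planar} if $\cra(H)=0$.

Cabello and Mohar~\cite{CM} proved that computing $\cra(H)$ is NP-hard for
disjoint unions of two anchored planar graphs. The number of anchors in their
instances grows with the input. Hlin\v{e}n\'y and Salazar~\cite{HS} reduced it
to a constant, and Hlin\v{e}n\'y~\cite{H} to three per graph. This cannot be
improved unless $\mathrm{P}=\mathrm{NP}$, as the problem reduces to minimum cuts
when one of the graphs has only two anchors~\cite{H}. We give a new proof of the
main theorem of~\cite{H}.

\begin{theorem}[Hlin\v{e}n\'y~\cite{H}]\label{thm:main}
Computing $\cra(H)$ is NP-hard for anchored multigraphs $H=H_1\cup H_2$ that are
given together with drawings $\ca D_1,\ca D_2$ and have the following properties.
\begin{enumerate}[a)]
\item $H_1$ and $H_2$ are vertex-disjoint and connected, and each has three
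anchors.
\item For $i=1,2$, the drawing $\ca D_i$ is a crossing-free anchored drawing
of~$H_i$.
\item For $i=1,2$, every optimal anchored drawing of $H$ restricts on $H_i$ to a
drawing homeomorphic to $\ca D_i$, up to permuting parallel edges.
\end{enumerate}
\end{theorem}

From this theorem, Hlin\v{e}n\'y derives NP-hardness of the crossing number of
$G+uv$ for planar graphs $G$ with at most three vertices of degree above~$3$, and
of the joint crossing number in the triple torus. We do not repeat those
derivations.

\paragraph{Relation to the earlier proofs.}
The proof in~\cite{H}, the only one we know of, has three layers. The first is
the reduction of~\cite{CM}. The second modifies that reduction so that a very
heavy path runs through the instance. The third places the result in a frame
with edge weights of order up to $\omega^{49}$, for a large integer~$\omega$. The
frame is analysed through a count involving twelve powers of $\omega$ and a case
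analysis of local redrawings. Our proof replaces all three layers by one
construction, with weights on the three scales $1$, $\omega$ and~$\omega^2$. Its
lower bound only adds up unavoidable crossings.

Several ingredients are borrowed. From Cabello and Mohar~\cite{CM} we take the
plan of overlaying two grids, in which a variable is a left--right choice and a
clause is a forced crossing of two paths that is cheaper at a true literal. We
also follow them in compensating for light edges within one extra row. The use
of quadratically growing weights to interleave two families of edges goes back
to~\cite{HS}, and is central in~\cite{H} and in the work of Hlin\v{e}n\'y and
Khazaliya~\cite{HK}.

The simplification comes from two changes. First, we let the quadratic weights
have ties, and the ties themselves serve as the variables. Second, we do not hold
the clause paths in position at all. They start and end in the six anchors, and
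their weights make the unwanted crossings between them cost a fixed amount. Hence
there are no anchors left to emulate.

\section{Definitions and Basic Tools}\label{sec:prelim}

\paragraph{Drawings.}
Graphs may have parallel edges. In a drawing, edges are simple arcs that avoid
all vertices other than their ends. Apart from common ends, two edges meet in
finitely many transversal \emph{crossings}, and no three edges share a crossing.
An anchored drawing lies in a closed topological disk and meets its boundary
exactly in the anchors, in the prescribed cyclic order. By the Jordan curve
theorem, two curves in the disk must meet if their ends alternate on the boundary.

Our graphs have the form $H=H_1\cup H_2$ with $H_1$ and $H_2$ disjoint. We call
$H_1$ \emph{red} and $H_2$ \emph{blue}, and a crossing of two edges of the same
colour \emph{monochromatic}.

\paragraph{Weights.}
If the edges carry positive integer weights, a crossing \emph{costs} the product
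of the weights of its two edges, and $\cra$ denotes the minimum total cost of an
anchored drawing. Weights are removed by a folklore argument.

\begin{lemma}\label{lem:weights}
Let $H'$ arise from a weighted anchored graph $H=H_1\cup H_2$ by replacing each
edge of weight $t$ with a bunch of $t$ parallel unweighted edges. Then
$\cra(H')=\cra(H)$. If no optimal drawing of $H$ has a monochromatic crossing,
then the same holds for~$H'$.
\end{lemma}

\begin{proof}
Drawing each bunch close to its edge gives $\cra(H')\le\cra(H)$. Conversely, take
an optimal drawing of $H'$ and keep one edge of each bunch, chosen uniformly and
independently. The expected cost of the resulting drawing of $H$ is the number of
crossings between distinct bunches, which is at most $\cra(H')$. So the two
numbers are equal, no bunch crosses itself, and every choice gives an optimal
drawing of~$H$. A monochromatic crossing would survive in some choice.
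\end{proof}

\paragraph{Unique anchored drawings.}
Whitney's theorem~\cite[Section~4.3]{D} states that any two embeddings of a simple
$3$-connected graph in the sphere differ by a homeomorphism of the sphere. We use
it in the following form.

\begin{lemma}\label{lem:unique}
Let $G$ have three pairwise nonadjacent anchors and at least one other vertex.
Suppose that every non-anchor $v$ is joined to the three anchors by three paths
that pairwise share only~$v$. Then all crossing-free anchored drawings of $G$ are
homeomorphic, up to permuting parallel edges.
\end{lemma}

\begin{proof}
Add the boundary of the disk to $G$ as a triangle on the anchors. The new graph
is $3$-connected, because after deleting any two vertices each remaining vertex
still reaches a remaining anchor. Thus the closed curve formed by two parallel
edges has all other vertices on one side, which means that parallel edges run
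side by side. Now apply Whitney's theorem to the underlying simple graph. The
homeomorphism maps disk to disk, since the disk is the side of the triangle that
contains the non-anchors.
\end{proof}

\paragraph{Interleavings.}
An \emph{interleaving} of two sequences $S_1,\dots,S_n$ and $T_1,\dots,T_n$ is a
linear order of these $2n$ symbols that keeps the order of each sequence. It is
\emph{sorted} if the indices never decrease along it. So a sorted interleaving
amounts to choosing, for each~$i$, which of $S_i$ and $T_i$ comes first. Let
$t(X)$ be the number of symbols that precede $X$ and belong to the other
sequence, and put $\sigma=\sum_{i,h=1}^n(2\min\{i,h\}-1)$.

\begin{lemma}\label{lem:order}
Every interleaving satisfies $\sum_X t(X)^2\ge\sigma$, with equality if and only
if it is sorted.
\end{lemma}

\begin{proof}
The symbols counted by $t(X)$ have the indices $\ell=1,\dots,t(X)$, and the sum
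of $2\ell-1$ over them is $t(X)^2$. Hence $\sum_Xt(X)^2$ is the sum, over all
pairs $(S_i,T_h)$, of $2\ell-1$ where $\ell\in\{i,h\}$ is the index of the earlier
member of the pair. Compare this with $\sigma$ term by term.
\end{proof}

\section{Main Proof: a Direct Reduction}\label{sec:main}

\paragraph{Informal outline.}
Figure~\ref{fig:all} shows the whole construction. Each graph has a heavy
horizontal \emph{rim}, vertical \emph{spokes} of medium weight, and one light
horizontal \emph{row} per clause. The two rims bound a strip that all spokes must
traverse. By Lemma~\ref{lem:order}, the spokes do so in a sorted order, which
encodes a truth assignment.

The anchors force each red row $R_j$ to cross each blue row~$B_k$. They can cross
at the far left for $j^2+1$, at the far right for $k^2+1$, and possibly in
between for~$jk$. If $j\ne k$, the last option never beats the better of the
first two. If $j=k$, it saves exactly~$1$, and it is available precisely when the
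$j$-th clause is satisfied.

\paragraph{The two graphs in detail.}
Let $\varphi$ be a CNF formula with at least one clause, in which no clause
contains a variable together with its negation. Number its clauses as $C_j$,
$j\in J=\{2,\dots,m\}$, and its variables as $x_3,x_6,\dots,x_{n-2}$. The other
$x_i$ with $1\le i\le n$ are dummy variables that occur in no clause. We write
$\sat(\tau)$ for the number of clauses satisfied by an assignment~$\tau$.

The graph $H=H_1\cup H_2$ is the edge-disjoint union of the following paths,
where $1\le i\le n$ and $j\in J$:
\[
\begin{array}{l|l|l}
 & \text{red graph }H_1 & \text{blue graph }H_2\\ \hline
\text{rim} & P=(p_0,p_1,\dots,p_{n+1}) & Q=(q_1,\dots,q_{n+1})\\[2pt]
\text{spokes} & S_i=(p_i,r_i^2,\dots,r_i^m,p) & T_i=(q,b_i^2,\dots,b_i^m,q_i)\\[2pt]
\text{rows} & R_j=(p_0,r_1^j,\dots,r_n^j,p_{n+1}) & B_j=(q,b_1^j,\dots,b_n^j,q_{n+1})
\end{array}
\]
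(So $T_1$ and $B_2$ begin with two parallel edges.) The anchors, in cyclic order,
are
\[ p_0,\ q,\ p_{n+1},\ q_{n+1},\ p,\ q_1 .\]
For $0\le i\le n$, the \emph{red gap}~$i$ is the set of those edges of the red
rim and rows whose second end has subscript $i+1$. The \emph{blue gap}~$i$ is
defined in the same way. Every gap except the blue gap~$0$ contains exactly one
rim edge. With $\sigma$ as in Lemma~\ref{lem:order}, put
\[
\lambda=\sum_{j\in J}(j^2+1),\qquad \alpha=2n\lambda+\sigma,\qquad
\beta=\sum_{j,k\in J}\bigl(\min\{j,k\}^2+1\bigr),\qquad \omega=\alpha+\beta .
\]
The weights are as follows.
\begin{itemize}
\item The rows $R_j$ and $B_j$ have three kinds of edges.
\begin{itemize}
\item The last edge of $R_j$ and the first edge of $B_j$ are \emph{thin}, of
weight~$1$.
\item Each literal of $C_j$ gives two \emph{literal edges}, of weight~$j$. For
$x_i$ these are the edge of $R_j$ in gap~$i$ and the edge of $B_j$ in gap~$i-1$.
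For $\neg x_i$ they are the edge of $R_j$ in gap~$i-1$ and the edge of $B_j$ in
gap~$i$. All literal edges lie in the gaps $2,\dots,n-2$.
\item The remaining edges are \emph{plain}, of weight $j^2+1$.
\end{itemize}
\item Every spoke edge has weight $\omega$.
\item The rim edge in a (red or blue) gap~$i$ gets the weight that makes the total
weight of this gap equal to $\omega^2+\lambda+i^2$.
\end{itemize}
The row edges of a gap weigh at most $\lambda$ together. Hence every rim edge has
weight at least~$\omega^2$, and $p_0p_1$ has weight exactly~$\omega^2$. Finally,
let
\[ \gamma=2n\omega^3+(m-1)\omega^2+\alpha\omega+\beta .\]
Since $\alpha\ge 2n$ and $\beta\ge m$, the choice of $\omega$ gives
\begin{equation}\label{eq:slack}
\beta<\omega,\qquad \alpha\omega+\beta<\omega^2,\qquad \gamma<\omega^4 .
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1,yscale=0.58]\small
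\colorlet{cR}{red!80!black}\colorlet{cB}{blue!80!black}
\draw[gray,very thick,densely dotted]
  (0,8)--(13.2,8)--(13.2,-3)--(2.2,-3)--(2.2,0)--(0,0)--cycle;
% literal edges
\draw[black!17,line width=2.2mm]
  (4.6,3)--(4.7,3)--(5,4)--(6.3,4) (3.4,4)--(4.7,4)--(5,3)--(5.1,3)
  (8.7,4)--(9.9,4) (7,3)--(8.2,3) (3.9,1)--(4.6,1) (5.1,2)--(5.8,2)
  (7.5,1)--(8.3,1)--(8.6,2)--(8.7,2) (8.2,2)--(8.3,2)--(8.6,1)--(9.4,1);
% rims
\draw[cR,line width=2pt] (0,5)--(13.2,5);
\draw[cB,line width=2pt] (2.2,0)--(13.2,0);
% spokes
\foreach \x/\ya/\yb in {2.7/3/1,3.9/3/1,4.6/3/1,6.3/4/1,7.5/4/1,8.7/4/2,9.9/4/2,11.1/4/2}{
  \draw[cR,thick] (\x,5)--(\x,-0.4)--(6.6,-3);
  \foreach \y in {5,\ya,\yb} \node[circle,fill=cR,inner sep=1.3pt] at (\x,\y) {};}
\foreach \x/\ya/\yb in {2.2/4/2,3.4/4/2,5.1/3/2,5.8/3/2,7/3/2,8.2/3/2,9.4/3/1,10.6/3/1}{
  \draw[cB,thick] (\x,0)--(\x,5.4)--(6.6,8);
  \foreach \y in {0,\ya,\yb} \node[circle,fill=cB,inner sep=1.3pt] at (\x,\y) {};}
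% rows
\draw[cR] (0,5)--(0.8,3)--(4.7,3)--(5,4)--(11.4,4)--(13.2,5);
\draw[cR] (0,5)--(0.6,1)--(8.3,1)--(8.6,2)--(11.4,2)--(13.2,5);
\draw[cB] (6.6,8)--(1.7,5.4)--(1.7,4)--(4.7,4)--(5,3)--(11.4,3)--(13.2,0);
\draw[cB] (6.6,8)--(1.1,5.4)--(1.1,2)--(8.3,2)--(8.6,1)--(11.4,1)--(13.2,0);
% anchors
\node[circle,draw,fill=cR,inner sep=2pt,label=left:$p_0$] at (0,5) {};
\node[circle,draw,fill=cR,inner sep=2pt,label=right:$p_9$] at (13.2,5) {};
\node[circle,draw,fill=cR,inner sep=2pt,label=below:$p$] at (6.6,-3) {};
\node[circle,draw,fill=cB,inner sep=2pt,label=below left:$q_1$] at (2.2,0) {};
\node[circle,draw,fill=cB,inner sep=2pt,label=right:$q_9$] at (13.2,0) {};
\node[circle,draw,fill=cB,inner sep=2pt,label=above:$q$] at (6.6,8) {};
% labels
\node[cR] at (12.2,5.55) {$P$}; \node[cB] at (12.2,-0.55) {$Q$};
\node[cB,font=\scriptsize] at (1.43,4.3) {$B_2$};
\node[cR,font=\scriptsize] at (1.6,3.3) {$R_2$};
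\node[cB,font=\scriptsize] at (1.6,2.3) {$B_3$};
\node[cR,font=\scriptsize] at (1.6,1.3) {$R_3$};
\foreach \x/\nr in {2.7/1,4.6/3,8.7/6}
  \node[text=cR,fill=white,inner sep=0.5pt,font=\scriptsize] at (\x,0.5) {$S_{\nr}$};
\foreach \x/\nr in {2.2/1,5.1/3,8.2/6}
  \node[text=cB,fill=white,inner sep=0.5pt,font=\scriptsize] at (\x,0.5) {$T_{\nr}$};
\end{tikzpicture}
\caption{The graph $H$ for the clauses $C_2=x_3\vee x_6$ and
$C_3=\neg x_3\vee\neg x_6$, drawn as in Lemma~\ref{lem:upper} for $x_3$ true and
$x_6$ false. Here $n=8$ and $m=3$. The dotted line bounds the disk, and the
literal edges are shaded. The two edges of a literal can reach each other only
if that literal is true.}
\label{fig:all}
\end{figure}

We first turn assignments into drawings, and then drawings into assignments.

\begin{lemma}\label{lem:upper}
For every assignment $\tau$, the graph $H$ has an anchored drawing of cost
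$\gamma-\sat(\tau)$ with no monochromatic crossing.
\end{lemma}

\begin{proof}
We may assume that the dummy variables are false. Draw $P$ horizontally
above~$Q$. Draw the spokes vertically across the strip between them, in the
sorted order in which $S_i$ is left of $T_i$ exactly when $x_i$ is true. In
particular, $T_1$ is leftmost. Extend the red spokes below $Q$ to $p$, and the
blue spokes above $P$ to~$q$. The blue rows descend from $q$ and cross $p_0p_1$
to the left of $T_1$ with their thin edges, at total cost $(m-1)\omega^2$.

All rows now run through the strip from left to right, and a row meets each spoke
of its own colour in their common vertex. Initially, the order of the rows from
top to bottom is $B_2,\dots,B_m,R_2,\dots,R_m$. We change it in three stages. In
each stage two rows cross, once, only if their relative order changes.
\begin{itemize}
\item Left of all spokes, pass to the order $B_2,R_2,\dots,B_m,R_m$. Here $R_j$
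crosses $B_k$ for all $j<k$, at cost $(j^2+1)\cdot1$.
\item Next, exchange each $B_j$ with $R_j$. If $C_j$ has a true literal, on the
variable $x_i$ say, do this between $S_i$ and~$T_i$. There the two rows are in
the two edges of this literal, so the cost is~$j^2$. Otherwise do it left of all
spokes, at cost $j^2+1$.
\item Right of all spokes, pass to the order $R_2,\dots,R_m,B_2,\dots,B_m$. Here
$R_j$ crosses $B_k$ for all $j>k$, at cost $1\cdot(k^2+1)$.
\end{itemize}
The rows then end in $p_{n+1}$ and $q_{n+1}$, and their mutual crossings cost
$\beta-\sat(\tau)$. Each spoke $X$ crosses exactly the edges of gap $t(X)$ of the
other colour, which is never the blue gap~$0$. By Lemma~\ref{lem:order}, these
crossings cost $\sum_X\omega\,(\omega^2+\lambda+t(X)^2)=2n\omega^3+\alpha\omega$.
There are no others.
\end{proof}

\begin{lemma}\label{lem:lower}
For every anchored drawing of $H$ of cost at most $\gamma$, there is an
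assignment $\tau$ such that the red--blue crossings alone cost at least
$\gamma-\sat(\tau)$.
\end{lemma}

\begin{proof}
We go from the heaviest edges to the lightest.
\begin{enumerate}[(1)]
\item \emph{The rims.}
As $\gamma<\omega^4$, no two rim edges cross. A red spoke, extended along $P$
to~$p_0$, has ends that alternate with those of $Q$, so the spoke crosses~$Q$. In
the same way every blue spoke crosses $P$, and so does every blue row. Choose one
such crossing for each of these $2n+m-1$ paths. Together they cost at least
$2n\omega^3+(m-1)\omega^2$, which by~\eqref{eq:slack} leaves less than $\omega^2$
to spare. Therefore the rims have no further crossing, no two spoke edges cross,
and each blue row crosses $P$ in an edge of weight~$1$. This is its first edge,
since $j\ge2$ for all $j\in J$.

\item \emph{The strip.}
The rims cut the disk into an upper part containing $q$, a lower part
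containing $p$, and a \emph{strip} between them, with $p_0$ and $q_1$ at its left
end. By~(1), every spoke traverses the strip in a single simple arc from one rim
to the other. The red spokes avoid the upper part, and the blue spokes avoid the
lower part. The $2n$ arcs are pairwise disjoint, so their left-to-right order is
an interleaving of $S_1,\dots,S_n$ and $T_1,\dots,T_n$. It begins with $T_1$,
which ends in the corner~$q_1$.

A red row crosses no rim, so it stays in one part. This is not the lower part,
as the row starts in $p_0$, and not the upper part, as the row has vertices on
red spokes. So every red row lies in the strip. Likewise, a blue row without its
first edge crosses no rim, ends in $q_{n+1}$ and has vertices on blue spokes, so
it lies in the strip too.

\item \emph{The spokes.}
Let $X$ be a spoke, and consider gap $t(X)$ of the other colour. This is not the
blue gap~$0$, because $T_1$ comes first. Each edge of this gap therefore lies in
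the closed strip, with one end left of $X$ and the other right of $X$, and so it
crosses~$X$. Count one crossing for each such spoke and edge, and add the
crossings of the blue rows with~$P$. Their cost is at least
\[
(m-1)\omega^2+\sum_X\omega\,\bigl(\omega^2+\lambda+t(X)^2\bigr)
\;=\;\gamma-\beta+\omega\Bigl(\sum_Xt(X)^2-\sigma\Bigr).
\]
Since $\beta<\omega$, Lemma~\ref{lem:order} shows that the interleaving is sorted
and that the spokes have no further crossing. Let $\tau$ make $x_i$ true exactly
when $S_i$ is left of~$T_i$.

\item \emph{Where the rows can cross.}
Suppose that a red row edge in gap $g$ crosses a blue row edge in gap~$h$. We
claim that
\begin{equation}\label{eq:close}
g=h,\quad\text{or}\quad g=h+1\text{ and $x_g$ is true},\quad\text{or}\quad
h=g+1\text{ and $x_h$ is false}.
\end{equation}
By~(3), no row crosses a spoke of its own colour. So the red edge stays right of
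$S_g$ and left of $S_{g+1}$, as far as these spokes exist. If $h=0$, the blue
edge enters the strip once, crosses no spoke and ends on~$T_1$. It thus stays
left of $S_1$, and $g=0$. If $h\ge1$, the blue edge stays right of $T_h$ and,
when $h<n$, left of~$T_{h+1}$. Then $g>h$ implies that $S_g$ precedes $T_{h+1}$,
which in a sorted order means that $g=h+1$ and $x_g$ is true. Similarly, $h>g$
implies that $T_h$ precedes $S_{g+1}$, so $h=g+1$ and $x_h$ is false.

\item \emph{The cost of the rows.}
For all $j,k\in J$, the ends of $R_j$ and $B_k$ alternate, so we may choose a
crossing of these two rows. If it involves a plain edge, it costs at least
$\min\{j,k\}^2+1$. By~\eqref{eq:close}, a thin edge is too far from all thin and
literal edges of the other colour to cross them. So in the remaining case both
edges are literal edges, and the cost is~$jk$. For $j\ne k$, this is again at
least $\min\{j,k\}^2+1$.

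For $j=k$, the cost $j^2$ is less by one. The gaps used by distinct literals of
$C_j$ differ by at least two, because their variables have distinct indices
divisible by three. Hence, by~\eqref{eq:close}, the two edges belong to the same
literal of $C_j$, and this literal is true under~$\tau$.
\end{enumerate}
The crossings chosen in~(5) thus cost at least $\beta-\sat(\tau)$. They are
distinct from those counted in~(3), which cost at least $\gamma-\beta$, and all
of these crossings are red--blue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\[ \cra(H)=\gamma-\max_\tau\,\sat(\tau). \]
So $\varphi$ is satisfiable if and only if $\cra(H)=\gamma-(m-1)$, and deciding
satisfiability is NP-hard~\cite{C}. Moreover, by Lemma~\ref{lem:lower}, the
red--blue crossings of an optimal drawing already cost $\cra(H)$. Hence no
optimal drawing has a monochromatic crossing, whether or not $\varphi$ is
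satisfiable. All weights are polynomial in $n$ and $m$, so
Lemma~\ref{lem:weights} yields, in polynomial time, an unweighted multigraph for
which both conclusions hold.

Property a) is clear. For b), let $\ca D_1$ and $\ca D_2$ be the red and the blue
part of the drawing from Lemma~\ref{lem:upper} for the all-false assignment, with
each bunch drawn along its edge. Since optimal drawings have no monochromatic
crossings, c) follows once we check the hypothesis of Lemma~\ref{lem:unique} for
$H_1$ and~$H_2$. No two anchors are adjacent. From a non-anchor vertex, one path
follows its spoke to $p$ or~$q$. A second follows its row or rim rightwards to
$p_{n+1}$ or~$q_{n+1}$. A third follows its spoke to the rim, and then the rim
leftwards to $p_0$ or~$q_1$. These paths pairwise share only their first vertex.
\end{proof}

\section{Conclusions}\label{sec:conclu}

Two weighted grids with three anchors each are enough to express the optimum of
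a maximum satisfiability instance exactly. This proves the theorem of~\cite{H}
from first principles, and with it the earlier hardness result of~\cite{CM} for
an unbounded number of anchors.

The construction uses all three anchors of each graph: two hold the rim, and the
third pulls the spokes across the other rim. It therefore does not address the
conjecture of~\cite{H} that the crossing number of $G+uv$ can be computed in
polynomial time when $G$ is planar with at most two vertices of degree above~$3$.

\begin{thebibliography}{9}

\bibitem{CM}
Sergio Cabello and Bojan Mohar.
Adding one edge to planar graphs makes crossing number and 1-planarity hard.
\emph{SIAM J. Comput.}, 42(5):1803--1829, 2013.

\bibitem{C}
Stephen A. Cook.
The complexity of theorem-proving procedures.
In \emph{STOC}, pages 151--158. ACM, 1971.

\bibitem{D}
Reinhard Diestel.
\emph{Graph Theory}. Springer, 5th edition, 2017.

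\bibitem{GJ}
Michael R. Garey and David S. Johnson.
Crossing number is NP-complete.
\emph{SIAM J. Algebr. Discrete Methods}, 4(3):312--316, 1983.

\bibitem{H}
Petr Hlin\v{e}n\'y.
Complexity of anchored crossing number and crossing number of almost planar graphs.
In \emph{MFCS}, volume 345 of \emph{LIPIcs}, pages 59:1--59:17, 2025.
Preprint arXiv:2306.03490, 2023.

\bibitem{HK}
Petr Hlin\v{e}n\'y and Liana Khazaliya.
Crossing number is NP-hard for constant path-width (and tree-width).
In \emph{ISAAC}, volume 322 of \emph{LIPIcs}, pages 40:1--40:15, 2024.

\bibitem{HS}
Petr Hlin\v{e}n\'y and Gelasio Salazar.
On hardness of the joint crossing number.
In \emph{ISAAC}, volume 9472 of \emph{Lecture Notes in Computer Science},
pages 603--613. Springer, 2015.

\end{thebibliography}
\end{document}
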